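# Rigorous lower bound on the Néel temperature of two-dimensional dipolar antiferromagnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Néel temperature given by Callen's decoupling for the square-lattice dipolar Heisenberg antiferromagnet is an asymptotic lower bound for weak dipole coupling $D$: order persists up to $(1-o(1))\,4\pi JS^2/[3\ln(J/D)]$. The proof covers classical spins and quantum spins of large $S$, provided that either the range of the dipole interaction or the side of the sample is at most $\exp(c\sqrt{J/D})$. For the infinite layer with uncut interaction we prove $T_N\ge c\sqrt{JD}\,S^2/\ln(J/D)$.

PACS numbers: 75.10.Jm, 75.10.Hk, 75.50.Ee, 05.50.+q

In a square-lattice Heisenberg antiferromagnet the dipole interaction makes the normal an easy axis and opens a magnon gap [1]. Pich and Schwabl [2] computed the resulting Néel temperature by Callen's decoupling [3] and found $T_N=S(S+1)/3F$ (we set $k_B=1$). If the dipole energy $D$ is small compared with the exchange $J$ per bond, long waves dominate their sum, $F\simeq\int d^2q\,(2\pi)^{-2}[Jq^2+O(D)]^{-1}$. For large $S$ their result then becomes

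$$T_0=\frac{4\pi JS^2}{3\ln(J/D)}.\tag{1}$$

The decoupling is uncontrolled, so it establishes neither the existence of order nor the sign of the error in $T_N$. Here we prove that there is order below $T_0$, in a range of parameters specified below, and we bound the order parameter.

Renormalization-group calculations for local anisotropy predict $3T_0$ to leading order [4], but they are not proofs. Rigorous results exist for short-range easy-axis models [5]. The use of infrared bounds to estimate block contours in such models is due to Bricmont and Fontaine [6]. Order has also been proved for large quantum spins [7] and for pure dipole lattices in three or more dimensions [8]. These works rely on reflection positivity or on ferromagnetic couplings. Neither is available when antiferromagnetic exchange is combined with the dipole tensor, and we know of no earlier proof of order for that model.

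Our method is to make the estimates in a ferromagnetic reference model, and to use the monotonicity found by Campbell and Chayes [9] to make them local. They can then be transferred to the dipolar model one contour at a time.

We put the sites at the centres of the unit squares of the plane, so that the dual lattice is $\mathbb Z^2$. The Hamiltonian is

$$H=J\sum_{\langle xy\rangle}\mathbf S_x\cdot\mathbf S_y+D\sum_{\{x,y\}:\,|x-y|\le\rho}\mathbf S_x\cdot\mathcal A(x-y)\mathbf S_y,\qquad \mathcal A(x)=\frac{1-3\hat x\hat x^{T}}{|x|^3},\tag{2}$$

with $J,D>0$ and $1\le\rho\le\infty$. The model of Ref. [2] is $\rho=\infty$. Outside an $L\times L$ square $\Lambda$ the spins are frozen to the classical vectors $(-1)^xS\mathbf e_3$, where $(-1)^x$ is the sublattice sign. Put

$$\beta=\frac{JS^2}{T},\qquad M_L=\frac1{SL^2}\sum_{x\in\Lambda}(-1)^x\langle S^z_x\rangle .\tag{3}$$

The value $S=\infty$ stands for classical spins at fixed $\beta$. We define $T_N$ as the supremum of the temperatures with $\liminf_LM_L>0$.

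Our result is the following. *For every $0<\eta<1$ there are $c_\eta,C_\eta>0$ with this property. Suppose that*

$$D/J\le c_\eta,\qquad L\ge(J/D)^2,\qquad T<(1-\eta)T_0,\qquad S\ge C_\eta\,\beta J/D,\tag{4}$$

*and that one of the following holds:*

(I) $\ \ln\min(\rho,L)\le c_\eta\sqrt{J/D}$;

(II) $\ \rho=\infty$ *and* $T\le c_\eta\sqrt{JD}\,S^2/\ln(J/D)$.

*Then*

$$M_L\ge\sqrt{1-T/T_0-\eta}>0.\tag{5}$$

Case (I) gives $T_N\ge(1-\eta)T_0$ for every $\rho\le\exp(c_\eta\sqrt{J/D})$, once $S$ exceeds a constant times $(J/D)\ln(J/D)$. It also covers the uncut interaction in samples of side up to $\exp(c_\eta\sqrt{J/D})$. Case (II) gives the bound of the abstract for the infinite uncut layer, once $S$ exceeds a constant times $(J/D)^{3/2}\ln(J/D)$.

In the proof $C$ denotes absolute constants, and

$$m^2=1-T/T_0-\eta/2,\qquad \delta=\eta/30.$$

Two large integers $K,q$ and a small number $\theta$ will be fixed in this order, depending only on $\eta$. Then $c_\eta$ is taken small and $C_\eta$ large. Since $\beta>3\ln(J/D)/4\pi$, we may assume $\beta$ as large as needed.

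We first reduce the quantum problem to a classical one. Let $|n\rangle$ be the product of coherent states pointing along $(-1)^x\mathbf n_x$, and write $t_x=n^3_x$. Define $\Xi$ by

$$\langle n|e^{-H/T}|n\rangle=\exp[-\langle n|H|n\rangle/T+\Xi(n)],\tag{6}$$

and let $\mu$ be the probability measure with density proportional to (6). The coherent-state representation of $S^z$ [10] gives $M_L=(1+1/S)L^{-2}\sum_x\mu(t_x)$. For classical spins $\Xi=0$.

Consider any $H/T=\beta S^{-2}\sum\mathbf S_x\cdot\kappa_{xy}\mathbf S_y$ with $\sum_y\|\kappa_{xy}\|\le C$. For small $\beta/S$ we claim

$$|\Xi_\kappa(n)-\Xi_{\kappa'}(n)|\le C\,\frac{\beta^2}{S}\sum_{\{x,y\}}\|\kappa_{xy}-\kappa'_{xy}\|.\tag{7}$$

To see this, write each spin as a sum of $2S$ spins $\frac12$. Then $|n\rangle$ is a product state of these spins, and $(H-\langle n|H|n\rangle)/T=\sum_ih_i$. Each $h_i$ has zero mean and acts on one or two of them. The norms of the $h_i$ acting on a given spin $\frac12$ add up to at most $C\beta/S$.

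Expand the exponential and group the terms by the set of indices that occur (cf. [11]). This writes $e^\Xi$ as a gas of disjoint connected sets, with weights bounded by $\prod(e^{\|h_i\|}-1)$, and by $C\|h_i\|^2$ for a single index. The Kotecký–Preiss condition [12] holds, and the clusters containing $i$ contribute at most $C\|h_i\|\beta/S$ to $\Xi$. Hence the terms depending on $\kappa_{xy}$ add up to at most $C\beta^2/S$, even if $\kappa_{xy}$ is varied in a complex unit ball. Cauchy's estimate gives (7).

Next we separate the anisotropy from the rest of the dipole energy. For pairs with $|x-y|\le\min(\rho,1/\theta)$ we use

$$2\mathbf n_x\cdot\mathcal A\mathbf n_y=\mathbf n_x\cdot\mathcal A\mathbf n_x+\mathbf n_y\cdot\mathcal A\mathbf n_y-(\mathbf n_x-\mathbf n_y)\cdot\mathcal A(\mathbf n_x-\mathbf n_y).$$

Over this range $\sum(-1)^x\mathcal A(x)=\mathrm{diag}(k/2,k/2,-k)$, where $k=-\sum(-1)^x|x|^{-3}$. The full lattice sum of $|x|^{-3}$ is $9.03\ldots$, and its even part is $2^{-3/2}$ times this. Thus $0.8<k<9.1$. With $\varepsilon=3kD/4J$ we obtain

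$$\mu\propto w\,e^{-W},\qquad w=\exp\Big[-\beta E+\beta\varepsilon\sum_xt_x^2\Big],\qquad E=\tfrac12\sum_{\langle xy\rangle}|\mathbf n_x-\mathbf n_y|^2.\tag{8}$$

We call $w$ the reference model. The remainder $W$ consists of three parts:

- short pairs, bounded by $C\beta\varepsilon|\mathbf n_x-\mathbf n_y|^2/|x-y|^3$;
- pairs with $|x-y|>1/\theta$, bounded by $C\beta\varepsilon/|x-y|^3$;
- the term $-\Xi$, for which (4) makes the prefactor in (7) smaller than $\theta\beta\varepsilon$.

The lengths we shall use are

$$\ell=\varepsilon^{-1/2},\qquad a=\lfloor\delta\ell\rfloor,\qquad b=qa,\qquad R=10Kb,\qquad r=10R.$$

Squares of the grid of side $a$ are called blocks, and those of side $r$ are called tiles. Note that $\varepsilon r^2$ is bounded in terms of $\eta$.

Three properties of $W$ are needed. Let $E_V$ be the part of $E$ from the bonds touching a set $V$. First, let $n,n'$ agree outside a union $V$ of tiles. Then $|W(n)-W(n')|\le C\beta\varepsilon|V|$ always, and

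$$|W(n)-W(n')|\le C\theta\beta\varepsilon|V|\quad\text{if}\quad E_V(n),E_V(n')\le\theta^2|V|.\tag{9}$$

Indeed, expressing $\mathbf n_x-\mathbf n_y$ as a sum along a lattice path bounds the short pairs by $C\beta\varepsilon(E_V+|V|/r)/\theta$. The long pairs give $C\theta\beta\varepsilon$ per site. Turning one spin is equivalent to rotating its couplings, so (7) handles $\Xi$.

Second, reverse $t_x$ on a set $U\subset\Lambda$ with $|\partial U|$ boundary bonds. Then

$$|\Delta W|\le C\beta\varepsilon|\partial U|\,\ln[2\min(\rho,L)].\tag{10}$$

Since $\mathcal A$ has no $xz$ or $yz$ elements, only pairs across the boundary change. At most $C\min(|x|,L)\,|\partial U|$ of them have separation $x$. For $\Xi$, delete these couplings by (7). The part belonging to $U$ is then invariant, because the reversal is time reversal combined with a rotation by $\pi$ about $\mathbf e_3$.

Third, let $\rho=\infty$ and $d=(1,0)$, with $U$ and $U+d$ in $\Lambda$. Translate the physical spins of $U$ by $d$, and put the overwritten spins on the vacated sites. On $U+d$ this replaces $\mathbf n_x$ by $-\mathbf n_{x-d}$. Then

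$$|\Delta W|\le C\beta\varepsilon|\partial U|.\tag{11}$$

The operation only relabels the couplings and preserves $\sum t_x^2$. Apart from $O(|\partial U|)$ exceptional sites and bonds, the couplings change only across the boundary, by $O(\varepsilon|x-y|^{-4})$.

The energy condition in (9) is almost always met. Put $\zeta=\beta^{-1}\ln\beta+1/r$, and call a configuration *calm* in $V$ if $E_V\le C\zeta|V|$. This constant will be enlarged finitely many times. Since $\zeta\to0$ as $D/J\to0$, calm configurations satisfy the condition in (9).

Suppose the spins in $\Omega\subset V$ have density proportional to $e^{-\beta E_\Omega+f}$, where $f$ varies by at most $C\beta\varepsilon|V|$. Suppose also that some configuration has $E_\Omega\le C\zeta|V|$. Its neighbourhood of radius $\beta^{-1/2}$ at every site has a priori measure at least $(4\beta)^{-|V|}$ and energy at most $C\zeta|V|$. Therefore, with a larger constant,

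$$\mathrm{Prob}\,(E_\Omega>C\zeta|V|)\le e^{-\beta\zeta|V|}.\tag{12}$$

This applies to $\mu$ with $\Omega=V\cap\Lambda$, by comparison with $\mathbf n\equiv\mathbf e_3$.

We now show how $T_0$ arises. Let $\nu$ be the reference model on a torus whose side $N$ is a multiple of $2r$, and let $\nu_0$ be the same model with $\varepsilon=0$. Both are reflection positive, so two standard facts hold. The first is Gaussian domination [13]: for each component $\alpha$ and $\sum_x f_x=0$,

$$\big\langle e^{(f,n^\alpha)}\big\rangle\le e^{(f,Gf)/2\beta},\qquad G=(-\Delta)^{-1}.\tag{13}$$

The second is the chessboard estimate [14]. The probability of a family of events in distinct blocks is at most the product of their weights. The weight of an event is the probability that it holds, by reflection, in all blocks, raised to the power $a^2/N^2$.

Let $P$ be the averaging over blocks and $\Sigma=(1-P)G(1-P)$. The Poincaré inequality gives $\|\Sigma\|\le a^2/4$. The lattice Green function gives $\mathrm{Tr}\,\Sigma\le\beta\tau N^2$, where

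$$\tau=\frac{\ln a+C}{2\pi\beta},\qquad 3\tau\le\frac T{T_0}+\frac C\beta.$$

Integrating (13) over Gaussian $f$, with $\lambda=2\delta\beta/a^2$, we get

$$\nu_0\big(e^{\lambda\|(1-P)n^\alpha\|^2}\big)\le\det(1-2\lambda\Sigma/\beta)^{-1/2}\le e^{(1+\delta)\lambda\tau N^2}.$$

Markov's inequality yields

$$\nu_0\big(\|(1-P)n^\alpha\|^2>(\tau+2\delta)N^2\big)\le e^{-2\delta^2\beta N^2/a^2}.\tag{14}$$

Cover the space of directions by $C/\delta$ congruent cones of half-angle $\sqrt\delta$. Sum the chessboard estimate over all assignments of cones to blocks. By isotropy, all block averages then lie in the cone around $\mathbf e_3$ with $\nu_0$-probability at least $(\delta/C)^{N^2/a^2}$. This is much larger than (14). Applying (14) to the two transverse components gives

$$\nu_0\big(e^{\beta\varepsilon\sum t^2}\big)\ge\tfrac12(\delta/C)^{N^2/a^2}\,e^{\beta\varepsilon N^2(1-2\tau-5\delta)}.$$

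Let $u_B$ be the average of $t$ over the block $B$. By (14) for $\alpha=3$ and $\varepsilon a^2\le\delta^2$, the same expectation restricted to the event that all $|u_B|<m$ is at most $2e^{\beta\varepsilon N^2(m^2+\tau+2\delta)}$. Hence under $\nu$ the event $|u_B|<m$ has chessboard weight at most

$$(C/\delta)\exp[-\beta\varepsilon a^2(1-3\tau-m^2-7\delta)].\tag{15}$$

The last bracket exceeds $\eta/5$. This is the origin of (1): the ordered state gains the anisotropy energy $1-2\tau$ per site, an unmagnetized state gains only $\tau$, and the two are equal at $T_0$.

A *defect* is a block with $|u_B|<m$, or a pair of adjacent blocks with $|u_B-u_{B'}|\ge2m$. For $j$ disjoint pairs take $f=\sum\pm(1_B-1_{B'})/a^2$. Then $(f,Gf)\le Cj$, so by (13) they are all defects with probability at most $2^je^{-\beta m^2j/C}$.

A *segment* is a row of at most $6q$ consecutive blocks. It is *broken* if it contains a defect. On an unbroken segment all $u_B$ have the same sign and $|u_B|\ge m$. Among any $j$ defects at least half are of one kind. So for $j$ disjoint segments

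$$\nu(\text{all are broken})\le(12q\,e^{-c_1\beta})^j,\tag{16}$$

where $0<c_1\le1$ depends on $\eta$ but not on $K$ or $q$.

These estimates hold on the torus only. To localize them we use Wolff's cluster representation. Write $\mathbf n_x=(p_x\cos\varphi_x,\,p_x\sin\varphi_x,\,s_xv_x)$ with $v_x=|t_x|$ and $s_x=\pm1$. Declare each bond with $t_xt_y>0$ open with probability $1-e^{-2\beta t_xt_y}$, and all other bonds closed.

Given $v$, the bonds form the random-cluster measure of an Ising model with couplings $\beta v_xv_y$. Given also the bonds, clusters not attached to fixed spins carry independent fair signs. An event is *decreasing* if it depends only on the bonds and is preserved when bonds are closed.

Let $\Phi^0_Q$ and $\Phi^+_Q$ be the reference model in a square $Q$ with boundary spins $\mathbf e_1$ and $\mathbf e_3$, respectively. Three comparisons hold for decreasing events.

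(a) They are positively correlated under $\Phi^0_Q$.

(b) Let $\Phi$ be $\nu$, or the reference model in a finite domain whose boundary spins have $t\ge0$, possibly with some sites pinned to $\mathbf e_3$. For events $X_i$ in mutually non-adjacent squares $Q_i$ of the domain, $\Phi(\bigcap X_i)\le\prod\Phi^0_{Q_i}(X_i)$.

(c) $\Phi^+_Q(X)\le\nu(X)$ if the torus contains $Q$.

The argument follows Ref. [9]. The logarithmic derivative of the density of $v$ with respect to $v_x$ is

$$2\beta\varepsilon v_x+\beta\sum_{y\sim x}v_y\langle s_xs_y\rangle-\beta\frac{v_x}{p_x}\sum_{y\sim x}p_y\langle\cos(\varphi_x-\varphi_y)\rangle,\tag{17}$$

where the averages are at fixed $v$. For $\Phi^0_Q$ and $\Phi^+_Q$ both averages are nonnegative and increase with their couplings, by the inequalities of Griffiths and Ginibre [15]. Thus (17) increases with every other $v_y$, and $v$ satisfies the FKG condition.

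For (b), condition on $v$ and $\varphi$ outside the squares. The Ising averages are at least those with free boundary. The rotator averages are at most those with aligned boundary spins of unit length, because inserting phases into ferromagnetic rotator couplings cannot increase these averages [16]. Hence (17) is at least its value for $\prod\Phi^0_{Q_i}$. The ratio of the two densities is therefore increasing, and FKG gives stochastic domination of $v$. Pinning is the limit of a positive field on $t$, which only increases (17).

For (c), condition on $v$ outside $Q$. Then (17) is at most its value for $\Phi^+_Q$, which has plus boundary for the signs and free boundary for the angles.

Finally, random-cluster measures are positively associated, increase with the couplings, and lie between the free and wired measures [17]. This proves (a)–(c).

We also use the two-sided rotation trick of Ref. [18]. Let $\mathcal R_\pm$ rotate the spins by angles $\pm\vartheta_x$ about a fixed axis. The terms odd in $\vartheta$ cancel, so

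$$w(n)^2\le e^{\beta I}\,w(\mathcal R_+n)\,w(\mathcal R_-n),\qquad I=\sum_{\langle xy\rangle}(\vartheta_x-\vartheta_y)^2+2\varepsilon\,\#\{x:\vartheta_x\ne0\}.\tag{18}$$

The last term is absent for the axis $\mathbf e_3$.

Take $Q=[-R,R]^2$ and the axis $\mathbf e_2$. Let $\vartheta$ fall linearly from $\pi/2$ at the boundary to zero at depth $\ell$, so that $I\le CR/\ell$. The rotations turn the boundary value $\mathbf e_1$ into $\pm\mathbf e_3$, and $\mathbf e_3$ into $\pm\mathbf e_1$. Apply (18) and the Schwarz inequality to the numerator and to the denominator of a probability. With (c), every decreasing event $X$ in the unrotated region satisfies

$$\Phi^0_Q(X)\le e^{\beta I}\Phi^+_Q(X)\le e^{C\beta Kq}\,\nu(X).\tag{19}$$

We can now derive the local estimate. For $z\in b\mathbb Z^2$ let $X_z$ be the event that a dual path, crossing only closed bonds, traverses the annulus between $z+[-b,b]^2$ and $z+[-2b,2b]^2$. Let $Q_z=z+[-3R,3R]^2$. We claim that for any prescribed absolute constant $g\ge1$ one can choose $K$ and $q$ so that

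$$\Phi^0_{Q_z}(X_z)\le e^{-g\beta}.\tag{20}$$

On $X_z$, one of four $b\times4b$ rectangles is crossed in its short direction. Fix the endpoints of the crossing, and let $\pi_*$ be the largest probability of such an event. Then $\Phi^0_{Q_z}(X_z)\le4(4b+1)^2\pi_*$. By (b), each image of the maximizing event under a lattice symmetry, if it lies in $[-R/2,R/2]^2$, has $\Phi^0_Q$-probability at least $\pi_*$.

Divide $[-R/2,R/2]^2$ into $K^2$ cells of side $10b$. In the lower left corner of each cell take a square of side $9b$. It consists of a central square of side $b$ and a frame of width $4b$. Nine successive mirror images of the crossing share their endpoints and traverse one side of the frame lengthwise. So 36 images produce a dual circuit around the central square. Let $\mathcal N$ be the event that every frame contains such a circuit. By (a) and (19),

$$\pi_*^{36K^2}\le\Phi^0_Q(\mathcal N)\le e^{C\beta Kq}\,\nu(\mathcal N).$$

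In each cell take $q$ disjoint horizontal segments, running from the central square to just outside the frame. On $\mathcal N$ no cluster meets both end blocks of a segment. Reversing the clusters that meet the first block shows that the segment is broken with conditional probability at least $\frac12$. Hence, with conditional probability at least $\frac13$, at least a quarter of the $K^2q$ segments are broken. By (16),

$$\nu(\mathcal N)\le3\cdot2^{K^2q}\,(12q\,e^{-c_1\beta})^{K^2q/4}.$$

For $K$ a large multiple of $1/c_1$ this gives $\pi_*\le e^{-c_1q\beta/288}$. Since $\ln b\le\ln q+C\beta$, a large $q$ yields (20).

We return to the dipolar measure $\mu$. A *$\pm$ circuit* of $z$ is a nearest-neighbour circuit in its annulus which surrounds the inner square and on which $\pm t>0$. Call $z$ *good* if it has such a circuit. If $X_z$ fails, planar duality gives an open circuit, so $z$ is good.

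Consider two neighbouring points $z,z'$, diagonal neighbours included. Their circuits have overlapping interiors and neither contains the other. They therefore share a site and have the same sign.

A tile is *good* if all points $z$ in its closure are good, and *bad* otherwise. A good tile has a unique sign, and touching good tiles have the same sign. Far from $\Lambda$ all tiles are good with sign $+$.

If a given tile is not good with sign $+$, it is contained in or surrounded by a component $\Gamma$ of touching bad tiles whose exterior neighbours have sign $+$. Let $|\Gamma|$ be its number of tiles. Its *collar* is the set of good tiles touching it, and $V$ is the union of $\Gamma$ and its collar.

Within each component of the complement of $\Gamma$ the collar is connected [19]. This assigns a sign $\sigma(x)$ to all sites of that component. Let $U$ be the union of the components with $\sigma=-1$. Their collars are enclosed by $-$ circuits, so $U\subset\Lambda$. Also $|V|\le9r^2|\Gamma|$ and $|\partial U|\le4r|\Gamma|$.

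Let $\mathcal E$ be the event that given $\Gamma$ and $\sigma$ occur and that $n$ is calm in $V$. By (12), dropping the calmness condition adds at most $e^{-\beta r|\Gamma|}$ to the probability.

Let $\mathcal D$ consist of the complement of $V$ and of all collar sites joined to it by nearest-neighbour paths of collar sites with $\sigma t\le0$. The circuits stop these paths within distance $4b$. Let $\Omega$ be the set of sites neither in $\mathcal D$ nor adjacent to it. By construction:

- $\Omega$ is determined by the spins $\xi$ outside it;
- its boundary spins have $\sigma t>0$;
- it contains $Q_z$ for every $z$ in $\Gamma$.

Let $\xi'$ be $\xi$ with $t$ multiplied by $\sigma$. The factors of $w$ outside $\Omega$ are the same for $\xi$ and $\xi'$. Inside $\Omega$, the cluster weights for $\xi$ and $\xi'$ differ only in that $\xi$ forbids connections between fixed spins of opposite sign.

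On $\mathcal E$ each tile of $\Gamma$ contains a point $z$ at which $X_z$ occurs. At least $|\Gamma|/4$ of the tiles are mutually non-touching. We apply (b) and (20) with the boundary condition $\xi'$, which has $t>0$.

If $\xi$ has a calm completion, replacing $t$ by $|t|$ in $\Omega$ gives a calm completion of $\xi'$. By (12), calm completions $n'$ of $\xi'$ then carry at least half of the reference weight. Altogether,

$$\int w(n)\,1_{\mathcal E}\,dn_\Omega\le2Y\int_{n'\text{ calm}}w(n')\,dn'_\Omega,\qquad Y=\big[(r/b+1)^2e^{-g\beta}\big]^{|\Gamma|/4}.\tag{21}$$

Different pairs $(\Omega,\xi)$ give disjoint sets of configurations $n'$. Indeed, $\Omega$ is recovered from $n'$ by the same construction with $\sigma\equiv1$.

In case (I), reverse $t$ on $U$ in a configuration $n\in\mathcal E$. The result is calm and agrees with $n'$ outside $V$. By (9) and (10),

$$|W(n)-W(n')|\le C\beta|\Gamma|\big\{\theta\varepsilon r^2+\varepsilon r\ln[2\min(\rho,L)]\big\}\le\beta|\Gamma|$$

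for small $\theta$ and $c_\eta$. Summing (21) over $\Omega$ and $\xi$ gives

$$\mu(\mathcal E)\le2Ye^{C_0\beta|\Gamma|},\tag{22}$$

here with $C_0=1$.

In case (II) the logarithm in (10) is unbounded. We avoid it by Dobrushin's device [20] of translating the interior of the contour. Condition (II) ensures $r\ln\beta\le\beta$. Let $U_j$ be the set of sites of $U$ at sup-norm distance more than $j$ from its complement. We transform each calm $n'$ in two steps.

First rotate about $\mathbf e_3$ by an angle that grows linearly from $0$ at the boundary of $U$ to $\pi$ on $U_{r/8}$. By (18), one of the two senses of rotation lowers $w$ by at most a factor $e^{-C\beta|\Gamma|}$. The rotation preserves the a priori measure and calmness. On $U\setminus V$ the spins now equal $-\mathbf n_x$.

Next choose $j$ between $r/8$ and $r/4$ such that the bonds within distance 2 of $\partial U_j$ carry energy at most $C\zeta|V|/r$. Such a $j$ exists by averaging. Move the variables $\mathbf n_x$ of $U_j$ by $d$ and discard the overwritten ones. At each vacated site insert any unit vector within $\beta^{-1/2}$ of the old value. Call the result $n''$.

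The inserted spins have a priori measure at least $(4\beta)^{-Cr|\Gamma|}$, and the discarded ones integrate to at most one. The weight $w$ drops by at most a factor $\exp[-C\beta\zeta|V|/r-Cr|\Gamma|]$. There are at most $2r$ choices of $j$ and of the sense of rotation. Since $r\ln\beta\le\beta$, the total loss is at most $e^{C\beta|\Gamma|}$.

Outside $V\cup(V+d)$, the configuration $n''$ agrees with the one obtained from $n$ by the translation in (11), applied to $U_j$. Both are calm. So (9) and (11) give $|W(n'')-W(n)|\le\beta|\Gamma|$; the extra layer of sites costs only $C\beta\varepsilon r|\Gamma|$. This proves (22) again, with an absolute constant $C_0$.

Take $g=4C_0+12$ in (20). At most $C^j$ pairs $(\Gamma,\sigma)$ with $|\Gamma|=j$ contain or surround a given tile. Summing (22), in both cases and for every $z$,

$$\mu(z\text{ has a }-\text{ circuit})\le e^{-\beta}.\tag{23}$$

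It remains to pass from circuits to the magnetization. For a block $B\subset z+[0,b]^2$, let $\mathcal M_B$ be the event that $u_B<m$ although $z$ has no $-$ circuit. Take the segment running from $B$ to the right, up to the first block outside $z+[-2b,2b]^2$. Under $\nu$, the event $\mathcal M_B$ leaves three possibilities.

1. $X_z$ occurs.
2. The segment is broken.
3. Neither happens. Then $u\le-m$ along the segment, and the outermost open circuit in the annulus is positive.

In the third case, reverse all clusters meeting $B$ except that of this circuit. They lie inside the circuit, so the last block of the segment is unchanged. The new value of $u_B$ is at least $-u_B\ge m$, so the segment becomes broken. This reversal preserves $\nu$.

Consider $j$ blocks that are translates of each other by vectors of $r\mathbb Z^2$. The reversals for different blocks act on disjoint sets. At least $j/3$ of the blocks fall under the same possibility. By (b), (16) and (20),

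$$\nu\Big(\bigcap\mathcal M_B\Big)\le e^{-c_1\beta j/4}.\tag{24}$$

Let $\mathcal F$ be the event that $\mathcal M_B$ holds for more than $\eta L^2/20a^2$ of the blocks lying at least $4b$ inside $\Lambda$. Embed $\Lambda$ in a torus with $N\le L+4r$. Choosing a translation class and a subset of it, (24) gives

$$\nu(\mathcal F)\le(r/a)^2\,2^{N^2/r^2}\exp(-c_1\eta\beta L^2/80r^2).$$

The reference measures on $\Lambda$ and on the torus differ by a factor at most $e^{C\beta rL}$. By (9), $W$ is constant up to $C\theta\beta\varepsilon L^2$ on calm configurations. With (12),

$$\mu(\mathcal F)\le e^{-\beta\zeta L^2}+2e^{C\theta\beta\varepsilon L^2+C\beta rL}\,\nu(\mathcal F)\le e^{-\beta}.$$

The last step uses that $\theta\varepsilon r^2$ is small and that $L\ge(J/D)^2\gg r^3$.

Together with (23), this bounds the expected fraction of interior blocks with $u_B<m$ by $\eta/20+2e^{-\beta}$. The remaining sites form a fraction $O(b/L)$. Since $u_B\ge-1$, we obtain $M_L\ge m-\eta/4$, which implies (5). This completes the proof.

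For K$_2$MnF$_4$, Rb$_2$MnF$_4$, Rb$_2$MnCl$_4$ and (CH$_3$NH$_3$)$_2$MnCl$_4$, Ref. [2] computes 41, 36, 48 and 39 K, against measured values of 42, 38, 56 and 45 K. The authors attribute the shortfall partly to an excessive softening of the magnons in the decoupling. Our bound proves that, for weak dipole coupling and large spin, the error can only have this sign to leading order.

Three limitations remain.

(i) These compounds have $S=5/2$, which lies outside (4), and we have not evaluated the constants. Their agreement with the direction of our bound is not a consequence of the theorem.

(ii) For the infinite layer with $\rho=\infty$ we reach only the temperatures (II), not $T_0$. The obstacle is the logarithm in (10). It would be a real effect if the ordered phase carried a uniform moment, since a $1/r^3$ repulsion then destroys uniform order [21]. The translation avoids this, but at a cost of order $T\ln\beta$ per unit length of contour.

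(iii) We prove no upper bound on $T_N$. The predicted asymptote is $3T_0$ [4]. For the classical nearest-neighbour model with anisotropy $\varepsilon$, the best upper bound we know of is of order $JS^2/|\ln\varepsilon|^{1/2}$ [22].

---

[1] C. Pich and F. Schwabl, Phys. Rev. B **47**, 7957 (1993).

[2] C. Pich and F. Schwabl, arXiv:cond-mat/9310049.

[3] H. B. Callen, Phys. Rev. **130**, 890 (1963).

[4] V. Yu. Irkhin and A. A. Katanin, arXiv:cond-mat/9704220.

[5] V. A. Malyshev, Commun. Math. Phys. **40**, 75 (1975); J. Fröhlich and E. H. Lieb, *ibid.* **60**, 233 (1978).

[6] J. Bricmont and J.-R. Fontaine, Commun. Math. Phys. **87**, 417 (1982).

[7] M. Biskup, L. Chayes and S. Starr, Commun. Math. Phys. **269**, 611 (2007).

[8] A. Giuliani, arXiv:0803.3576.

[9] M. Campbell and L. Chayes, J. Phys. A **31**, L255 (1998).

[10] E. H. Lieb, Commun. Math. Phys. **31**, 327 (1973).

[11] D. S. Wild and Á. M. Alhambra, PRX Quantum **4**, 020340 (2023).

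[12] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).

[13] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976).

[14] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

[15] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[16] A. Messager, S. Miracle-Solé and C. Pfister, Commun. Math. Phys. **58**, 19 (1978).

[17] G. Grimmett, *The Random-Cluster Model* (Springer, 2006).

[18] C. Pfister, Commun. Math. Phys. **79**, 181 (1981).

[19] Á. Timár, Proc. Amer. Math. Soc. **141**, 475 (2013).

[20] R. L. Dobrushin, Funct. Anal. Appl. **2**, 302 (1968).

[21] M. Biskup, L. Chayes and S. A. Kivelson, arXiv:math-ph/0608009.

[22] Y. R. Pei, arXiv:2611.01532.
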